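# Minimax Shrinkage of Eigenvalues in the Spiked Covariance Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic minimax risk, over all estimators, for each of the 26 loss functions that Donoho, Gavish and Johnstone studied in the spiked covariance model. The aspect ratio is arbitrary, the spikes may be repeated or critical, and their number may be any $o(n)$.

Those authors found the best scalar shrinker that collapses the bulk of the spectrum to the noise level. For two losses they proved that it matches an oracle free to choose every eigenvalue, and they suspected the same for many others. We show that this holds for exactly 19 of the 26 losses, the sum-decomposable ones. For these their shrinker is minimax, even against estimators that are told the population eigenvalues. For the seven operator norm losses it fails: the minimax estimator *inflates* the bulk. We give that estimator and its risk in closed form for all seven.

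## 1 Introduction

Let $X_1,\dots,X_n$ be independent $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^p$, with sample covariance $S=n^{-1}\sum X_iX_i'$ and sample eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Since Stein [19], a standard way to improve on $S$ has been to keep its eigenvectors and modify its eigenvalues, which gives an estimate $f(S)$.

Donoho, Gavish and Johnstone [11] treated the case where $\Sigma$ differs from the identity in a fixed number of distinct eigenvalues and $p/n\to\gamma\le1$. For 26 loss functions they found the best nonlinearity $\eta^*$ among those that send the bulk of the spectrum to 1. Their strongest optimality result [11, Theorem 2] says that, under Frobenius and Stein loss, $\eta^*$ does as well in the limit as an oracle that chooses all $p$ eigenvalues with knowledge of $\Sigma$. They suggested that this extends to many of the other losses.

In this paper we decide the question for every one of the 26. We also admit competitors that do not use the sample eigenvectors, and we let the rank grow.

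### 1.1 Estimation in the Spiked Covariance Model

We make two assumptions.

**[Asy($\gamma$)]** $\gamma_n=p/n\to\gamma\in(0,\infty)$.

**[Spike($M,r$)]** $M>1$ is fixed, $1\le r=r_n=o(n)$, and $\Sigma$ belongs to the class $\mathcal S_n$ of matrices
$$\Sigma=I+\sum_{i=1}^r(\ell_i-1)u_iu_i',\qquad M\ge\ell_1\ge\dots\ge\ell_r\ge1,$$
where $U=[u_1\cdots u_r]$ has orthonormal columns. The $\ell_i$ may depend on $n$.

Put $\lambda_\pm=(1\pm\sqrt\gamma)^2$ and $\ell_+=1+\sqrt\gamma$. For $\ell>\ell_+$ let
$$\lambda(\ell)=\ell+\frac{\gamma\ell}{\ell-1},\qquad s^2(\ell)=\frac{\gamma\ell}{(\ell-1)(\ell-1+\gamma)},\qquad c^2(\ell)=1-s^2(\ell).\tag{1.1}$$
For $\ell\le\ell_+$ let $\lambda(\ell)=\lambda_+$, $s=1$ and $c=0$. For an isolated spike, these are the limiting sample eigenvalue and the sine and cosine of the angle between sample and population eigenvectors [3, 17]. Let $\ell(\lambda)$ be the inverse function on $\lambda>\lambda_+$, with $\ell(\lambda)=\ell_+$ for $\lambda\le\lambda_+$.

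*The two-by-two problem.* With $v=(c,s)'$ and $w=(s,-c)'$, define for a loss $L$
$$A(\ell)=\operatorname{diag}(\ell,1),\qquad B(\eta,\beta)=\eta\,vv'+\beta\,ww',$$
$$F(\ell,\eta)=L\big(A(\ell),B(\eta,1)\big),\qquad F_*(\ell)=\inf_{\eta>0}F(\ell,\eta).$$
The shrinker of [11] minimizes $F(\ell(\lambda),\cdot)$. Its asymptotic loss there is $\sum_iF_*(\ell_i)$ for the 19 sum-decomposable losses, and $\max_iF_*(\ell_i)$, in the rank-aware version, for the seven operator norm losses.

*Three benchmarks.* We compare with
$$\begin{aligned}
\mathrm{Or}_n(\Sigma)&=\inf_{f>0}L(\Sigma,f(S)),\\
R_n(\Sigma)&=\inf_{\hat\Sigma}\int\mathbb E_{O\Sigma O'}L(O\Sigma O',\hat\Sigma)\,dO,\\
\mathcal M_n&=\inf_{\hat\Sigma}\sup_{\Sigma\in\mathcal S_n}\mathbb E_\Sigma L(\Sigma,\hat\Sigma).
\end{aligned}$$
Here $\hat\Sigma$ ranges over all positive definite estimators, and $dO$ is Haar measure on the orthogonal group.

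The first is the oracle loss. The oracle of [11] is restricted to $f\ge1$, and our results hold for that version too, because every estimator we construct has eigenvalues at least 1. The second is the best average risk of a statistician who knows the spectrum of $\Sigma$. It is a lower bound for the risk at $\Sigma$ of every orthogonally equivariant estimator, and for the minimax risk $\mathcal M_n$.

*Results.* For each sum-decomposable loss, Theorem 1 shows that $\mathrm{Or}_n(\Sigma)$, $R_n(\Sigma)$ and the risk of $\eta^*(S)$ all equal
$$\sum_{i=1}^rF_*(\ell_i)+o(r),$$
uniformly over $\mathcal S_n$. The range $r=o(n)$ cannot be enlarged (Section 6).

For the operator norm losses, Theorem 2 gives a different answer. Take $\|\hat\Sigma-\Sigma\|$, and evaluate $c,s$ at $\ell_1$. The shrinker of [11] has limiting loss $(\ell_1-1)s$, whereas the optimum is
$$\rho(\ell_1)=\begin{cases}(\ell_1-1)/2,&c^2\le1/2,\\ (\ell_1-1)\,cs,&c^2\ge1/2.\end{cases}$$
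For $\ell_1\ge\ell_+$ it is attained by raising the bulk to $\beta=1+(\ell_1-1)\min(s^2,\tfrac12)$ and sending an outlier $\lambda$ to $\max(\beta,\ell(\lambda)+1-\beta)$, with $\ell_1$ estimated by $\ell(\lambda_1)$. When $\gamma=1$ and $\ell_1=4$, the bulk is raised to 2 and the loss drops from $\sqrt3$ to $\sqrt2$. Table 1 covers all seven losses.

### 1.2 Some key observations

**[Obs. 1]** *Block structure needs no eigenvalue gaps* (Lemma 2). One can write $u_i=c(\ell_i)v_i+s(\ell_i)w_i$, where the $v_i$ are approximate sample eigenvectors and the $w_i$ are spread over the bulk. The errors are small in operator norm for all $r=o(n)$.

**[Obs. 2]** *Symmetry hides the $w_i$* (Lemma 3). Neither an oracle nor an estimator can alter its action on the $w_i$ without altering it in many more directions.

**[Obs. 3]** *A sum-decomposable loss charges for each direction* (Lemma 5). Hence it is best to leave the $w_i$ alone.

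**[Obs. 4]** *An operator norm charges only once* (Lemmas 6 and 7). Hence it pays to move the whole bulk. A two-point argument shows that a constant shift is minimax.

### 1.3 Organization of the paper

Section 2 develops [Obs. 1] and [Obs. 2]. Section 3 lists the losses and studies the two-by-two problem. Sections 4 and 5 develop [Obs. 3] and [Obs. 4] and prove the two theorems. Section 6 discusses earlier work and the limits of the results.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_q$ is the Schatten norm. Constants $C$ depend only on $\gamma$, $M$ and the loss. A term $o(1)$ is bounded by a deterministic null sequence, uniformly over $\Sigma\in\mathcal S_n$ and over data in the event $\Omega_n$ of Lemma 2. For matrices it refers to the operator norm. We write $\omega(\epsilon)$ for a bound, free of $n$ and $\Sigma$, that tends to 0 with $\epsilon$. We take $n$ large.

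## 2 Simultaneous Block-Diagonalization at Growing Rank

Put $K=2M\lambda_+$ and $\Lambda=[\lambda_-/2,K]$. For $\ell\in[1,M]$, let $J_\ell$ be the symmetric tridiagonal operator on square-summable sequences $(x_0,x_1,\dots)$ with diagonal $(\ell,1+\gamma,1+\gamma,\dots)$ and off-diagonal $(\sqrt{\ell\gamma},\sqrt\gamma,\sqrt\gamma,\dots)$.

Let $\zeta=\min(1,\sqrt\gamma/(\ell-1))$. For $d\ge2$, let $z^d$ be the normalization of $\sum_{j=1}^d\zeta^{j-1}e_j$, and set
$$v^d_\ell=ce_0+sz^d,\qquad w^d_\ell=se_0-cz^d.$$

**Lemma 1. The limiting operator.**

(i) $\|(J_\ell-\lambda(\ell))v^d_\ell\|\le Cd^{-1/2}$.

(ii) $\|w^d_\ell-w^\infty_\ell\|\le Cd^{-1/2}$, for a vector $w^\infty_\ell$ that is continuous in $\ell$.

(iii) For $\lambda\in\Lambda$, the vector $w^\infty_\ell$ is orthogonal to $\ker(J_\ell-\lambda)$. If also $\lambda\le\lambda_+$, this kernel is trivial.

*Proof.* Let $a_d$ be the first nonzero entry of $z^d$, and let $a_\infty=\sqrt{1-\zeta^2}$. For every $\ell$, (1.1) gives
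$$\lambda(\ell)=1+\gamma+\sqrt\gamma(\zeta+\zeta^{-1}),\qquad \sqrt\ell\,\zeta c=sa_\infty,\qquad(\lambda(\ell)-\ell)c=\sqrt{\ell\gamma}\,sa_\infty.$$
So $(J_\ell-\lambda(\ell))v^d_\ell$ vanishes outside coordinates $0,1,d,d+1$, where it equals $\sqrt\gamma\,s$ times
$$\sqrt\ell(a_d-a_\infty),\qquad(a_\infty-a_d)/\zeta,\qquad-a_d\zeta^d,\qquad a_d\zeta^{d-1}.$$
Now $a_d\zeta^{d-1}\le d^{-1/2}$ and $0\le a_d^2-a_\infty^2=a_d^2\zeta^{2d}\le1/d$. This proves (i).

For $\ell\le\ell_+$ we have $w^d_\ell=e_0$. For $\ell>\ell_+$ the vector $z^\infty$ exists, and $c^2\|z^d-z^\infty\|^2\le2(1-\zeta^2)\zeta^{2d}\le2/d$. Since each $w^d_\ell$ is continuous in $\ell$, (ii) follows.

Suppose $J_\ell x=\lambda x$ with $x\ne0$. The rows $j\ge1$ form a constant-coefficient recursion for $(\sqrt\ell x_0,x_1,x_2,\dots)$. Square summability makes this sequence geometric, with real ratio $0<|t|<1$ and $\lambda=(1+\sqrt\gamma t)(1+\sqrt\gamma/t)$. Row 0 gives $\lambda=\ell(1+\sqrt\gamma t)$. There are two possibilities. If $t=-1/\sqrt\gamma$, then $\gamma>1$ and $\lambda=0\notin\Lambda$. If $t=\sqrt\gamma/(\ell-1)$, then $\ell>\ell_+$, $\lambda=\lambda(\ell)>\lambda_+$, and $x$ is proportional to $ce_0+sz^\infty$. This proves (iii). ∎

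Write $c_i=c(\ell_i)$ and $s_i=s(\ell_i)$.

**Lemma 2. Block structure.** *There is an event $\Omega_n$, with $\mathbb P(\Omega_n^c)\le Cne^{-\sqrt n/2}$, on which the following holds. All eigenvalues of $S$ lie in $\Lambda$, except for $p-n$ zeros when $\gamma>1$. There are $p\times r$ matrices $V,W$ whose $2r$ columns are orthonormal, with $u_i=c_iv_i+s_iw_i$, such that:*

*(a) For each $\delta>0$ there is $C_\delta$ such that, for all unit vectors $y$ and all $\lambda\in\Lambda$,*
$$\|W'y\|\le\delta+C_\delta\|(S-\lambda)y\|+o(1).$$
*If $\lambda\le\lambda_+$, the same bound holds for $\|U'y\|$.*

*(b) $\lambda_1=\lambda(\ell_1)+o(1)$. If $f\in C[0,K]$ equals a constant $\beta$ on $[0,\lambda_+]$, then*
$$f(S)=\beta I+\sum_{i=1}^r\big(f(\lambda(\ell_i))-\beta\big)v_iv_i'+o(1),$$
*uniformly for $f$ in a compact subset of $C[0,K]$.*

*Proof.* We use block bidiagonalization, as in [6]. Write $S=\Sigma^{1/2}ZZ'\Sigma^{1/2}$, where $Z$ is $p\times n$ with independent $\mathcal N(0,1/n)$ entries. Let $d=\lfloor\sqrt{n/r}\rfloor$, so that $d\to\infty$ and $dr=o(n)$. Start from $U_0=U$ and, for $j=0,\dots,d$, take the polar decompositions
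$$Y_j\Gamma_j=\Big(I-\sum_{m<j}Y_mY_m'\Big)Z'U_j,\qquad U_{j+1}\Theta_j=\Big(I-\sum_{m\le j}U_mU_m'\Big)ZY_j.$$
Here $Y_j,U_{j+1}$ have orthonormal columns, and $\Gamma_j,\Theta_j$ are positive definite $r\times r$ matrices. By induction, with $Y_{-1}\Theta_{-1}=0$,
$$Z'U_j=Y_j\Gamma_j+Y_{j-1}\Theta_{j-1},\qquad ZY_j=U_j\Gamma_j+U_{j+1}\Theta_j.\tag{2.1}$$

Given the products already computed, the part of $Z$ between the unexplored subspaces still has independent Gaussian entries. Hence $n\Gamma_j^2$ and $n\Theta_j^2$ are white Wishart matrices with $n-jr$ and $p-(j+1)r$ degrees of freedom.

The singular values of a standard Gaussian $N\times m$ matrix, $N\ge m$, lie within $\sqrt m+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$ [8, Theorem II.13]. Let $\Omega_n$ be the event that this bound holds, with $t=n^{1/4}$, for $\sqrt nZ$ and for the $2d+2$ Gaussian matrices just described. On $\Omega_n$, uniformly in $j$,
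$$\Gamma_j=I+o(1),\qquad\Theta_j=\sqrt\gamma I+o(1),$$
and the nonzero eigenvalues of $ZZ'$ lie within $o(1)$ of $[\lambda_-,\lambda_+]$. The claim about the spectrum follows from $\lambda_j(ZZ')\le\lambda_j\le M\lambda_j(ZZ')$.

Given sequences $x^1,\dots,x^r$ supported on $\{0,\dots,d+1\}$, let $T(x^i)$ denote the $p\times r$ matrix whose $i$th column is $\sum_jx^i_jU_je_i$. Then $T(x^i)'T(y^i)=\operatorname{diag}\langle x^i,y^i\rangle$, so $\|T(x^i)\|=\max_i\|x^i\|$. The matrix $\Sigma^{1/2}$ multiplies $u_i$ by $\sqrt{\ell_i}$ and fixes $U_j$ for $j\ge1$. By (2.1), for sequences supported on $\{0,\dots,d\}$,
$$\|S\,T(x^i)-T(J_{\ell_i}x^i)\|\le o(1)\max_i\|x^i\|.\tag{2.2}$$
Indeed the error is block tridiagonal, so its norm is at most three times the largest norm of a block.

Set $V=T(v^d_{\ell_i})$ and $W=T(w^d_{\ell_i})$. Their columns are orthonormal, and $u_i=c_iv_i+s_iw_i$.

(a) By Lemma 1(iii), $w^\infty_\ell$ lies in the closure of the range of $J_\ell-\lambda$. So some finitely supported $x$ has $\|w^\infty_\ell-(J_\ell-\lambda)x\|<\delta$. This condition is open in $(\ell,\lambda)$, so finitely many $x$ serve for all of $[1,M]\times\Lambda$. Let $C_\delta$ be their largest norm.

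Choose one such $x^i$ for each $(\ell_i,\lambda)$. Then (2.2) and Lemma 1(ii) give $\|W-(S-\lambda)T(x^i)\|\le\delta+o(1)$, which implies the bound. When $\lambda\le\lambda_+$, the argument also applies to $e_0$, and $U=T(e_0)$.

(b) Let $Q=I-VV'$. By (2.2) and Lemma 1(i),
$$S=\sum_i\lambda(\ell_i)v_iv_i'+QSQ+o(1).\tag{2.3}$$
Suppose $\mu=\|QSQ\|>\lambda_+$, with unit eigenvector $y$. Then $V'y=0$ and $\|(S-\mu)y\|=o(1)$. Part (a) gives $\|W'y\|=o(1)$, and hence $\|U'y\|=o(1)$. Therefore $\mu=y'Sy=y'ZZ'y+o(1)\le\lambda_++o(1)$.

Thus $\|QSQ\|\le\lambda_++o(1)$ in all cases. Both claims now follow from (2.3), the second by uniform approximation of $f$ by polynomials. ∎

The plane $\Pi_i=\operatorname{span}(v_i,w_i)$ is invariant under $\Sigma$. It is a copy of the two-by-two problem, with $\Sigma$ acting as $A(\ell_i)$.

**Definition 1. Symmetric rules.** Fix $S$. A probability law $\pi$ on positive definite matrices $B$ is *$S$-symmetric* if it is invariant under $B\mapsto HBH'$ for every orthogonal $H$ commuting with $S$.

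**Lemma 3. Symmetry.**

*(i) Suppose that $\mathbb E_\pi L(\Sigma,B)\ge t$ for all data in $\Omega_n$ and all $S$-symmetric $\pi$. Then $\mathrm{Or}_n(\Sigma)\ge t$ on $\Omega_n$, and $R_n(\Sigma)\ge t\,\mathbb P(\Omega_n)$.*

*(ii) On $\Omega_n$, for every $S$-symmetric $\pi$ and every $\psi\ge0$ with $\mathbb E_\pi\operatorname{tr}\psi(B)<\infty$,*
$$\mathbb E_\pi\operatorname{tr}W'\psi(B)W\le o(1)\,\mathbb E_\pi\operatorname{tr}\psi(B).$$

*Proof.* (i) The point mass at $f(S)$ is $S$-symmetric, which gives the first claim.

For the second, sufficiency lets us write any estimator as $\hat\Sigma(S,\xi)$ with an independent randomization $\xi$. All our losses are orthogonally invariant. So the average risk is $\mathbb E_\Sigma L(\Sigma,B)$, where $B=O'\hat\Sigma(OSO',\xi)O$ and $O$ is an independent Haar matrix. If $H$ commutes with $S$, replacing $O$ by $OH'$ replaces $B$ by $HBH'$. Hence the law of $B$ given the data is $S$-symmetric.

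(ii) The matrix $\mathbb E_\pi\psi(B)$ commutes with every such $H$. It is therefore a nonnegative combination of the eigenprojections $P$ of $S$, and it suffices to show that $\operatorname{tr}W'PW\le o(1)\operatorname{tr}P$. For eigenvalues in $\Lambda$ this follows from Lemma 2(a). For the null space when $\gamma>1$, the ratio is at most $r/(p-n)$. ∎

## 3 Decomposable Loss Functions

The seven pivots of [11] are
$$\Delta_1=A-B,\quad\Delta_2=A^{-1}-B^{-1},\quad\Delta_3=A^{-1}B-I,\quad\Delta_4=B^{-1}A-I,$$
$$\Delta_5=A^{-1}B+B^{-1}A-2I,\quad\Delta_6=A^{-1/2}BA^{-1/2}-I,\quad\Delta_7=\log(A^{-1/2}BA^{-1/2}).$$
Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $A^{-1}B$. We divide the 26 losses into three groups.

- **Thirteen linear losses** $\|\Delta\|_q^q$, with $q\in\{1,2\}$. These are $L^{F,k}=\|\Delta_k\|_2^2$ and $L^{N,k}=\|\Delta_k\|_1$ for $k\le6$, and the Fréchet loss $\|A^{1/2}-B^{1/2}\|_2^2$. The pivot is an affine function of one power $B^a$, $a\in\{1,-1,\frac12\}$, or of the pair $(B,B^{-1})$ when $k=5$.
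- **Six logarithmic losses** $\sum_jh(\log\nu_j)$, with $h$ convex. These are $L^{F,7}$ and $L^{N,7}$, with $h(t)=t^2$ and $|t|$, and the Stein, entropy, divergence and affinity losses, with $h(t)=e^t-1-t$, $e^{-t}-1+t$, $2\cosh t-2$ and $\frac12\log\cosh(t/2)$.
- **Seven operator norm losses** $L^{O,k}=\|\Delta_k\|$.

The first two groups are sum-decomposable over common diagonal blocks, and the third is max-decomposable. We record three further facts.

First, let $\psi(x)=L(1,x)$ be the scalar loss. For each sum-decomposable loss other than the Fréchet loss and those with $k=1,2$, Weyl's inequality between eigenvalues and singular values [4, Chapter II] gives
$$L(A,B)\ge\sum_j\psi(\nu_j).\tag{3.1}$$

Second, for $d\times d$ matrices with spectra in a fixed compact subset of $(0,\infty)$,
$$|L(A,B)-L(\tilde A,\tilde B)|\le Cd\,\big(\|A-\tilde A\|+\|B-\tilde B\|\big).\tag{3.2}$$
For operator norm losses the factor $d$ can be dropped.

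Third, we use the geometric mean $X\#Y$ of positive definite matrices [5, Chapter 4]. It is symmetric and monotone, it commutes with congruence and inversion, and $X\#Y\preceq(X+Y)/2$. Monotonicity gives $\|X\#Y\|^2\le\|X\|\|Y\|$. Applying this to exterior powers, as in [2], shows that the log-eigenvalues of $X\#Y$ are majorized by the average of the ordered log-eigenvalues of $X$ and $Y$. So each logarithmic loss satisfies
$$L(A,B\#\tilde B)\le\tfrac12L(A,B)+\tfrac12L(A,\tilde B).\tag{3.3}$$

**Lemma 4. The scalar shrinker.** *Let $L$ be one of the 19 sum-decomposable losses. Then $F(\ell,\cdot)$ has a unique minimizer $\eta_*(\ell)$ on $[1,\infty)$, and $F(\ell,\eta_*)=F_*(\ell)$. The minimizer is at most $\ell^2$, equals 1 for $\ell\le\ell_+$, and is jointly continuous in $(\ell,\gamma)$. For $k=5$, moreover,*
$$\|A(\ell)^{-1}B(x,1)+B(y,1)A(\ell)-2I\|_q^q\ge F_*(\ell)\quad\text{whenever }x>0,\ xy\ge1.\tag{3.4}$$

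*Proof.* If $\eta\le1$ then $F(\ell,\eta)\ge F(\ell,1)$. For $k=1,2$ and the Fréchet loss, this follows from the $(1,1)$ entry of the pivot. For the others it follows from (3.1) and $\nu_2\le1/\ell$.

If $c=0$, all matrices are diagonal and the claims about the minimizer and (3.4) are immediate. So let $c>0$. For the 15 losses that do not use $\Delta_5$ or $\Delta_7$, the unique minimizer is given in [11, Section 6.4, Table 2], and it lies in $[1,\ell]$. For $k=5,7$ we have $\psi(x)=\psi(1/x)$ and $\nu_1\ge\eta/\ell$. Hence $F(\ell,\eta)>\psi(\ell)=F(\ell,1)$ when $\eta>\ell^2$.

For $k=7$, (3.3) shows that $F$ is convex in $\log\eta$. When $\eta>1$ we have $\det(B-A)=-(\ell-1)(\eta-1)s^2<0$, so $\nu_2<1<\nu_1$ and $F$ is real analytic in $\eta$. Being unbounded, it is constant on no interval. Its minimizer is therefore unique.

For $k=5$, put
$$\kappa=\frac{(\ell-1)^2}{\ell},\quad\sigma=x+y-2,\quad\mu=\frac{1-x}\ell+1-y,\quad t=(\ell+1)\mu+\sigma,\quad g=\kappa-c^2t.$$
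The pair $(\mu,\sigma)$ is an affine coordinate system for $(x,y)$, and the matrix in (3.4) is
$$\Delta=\begin{pmatrix}g&-cs\mu\\-cs\ell\mu&s^2\sigma\end{pmatrix}.$$
So $\|\Delta\|_q$ is convex and coercive on the closed convex region $\{x>0,\ xy\ge1\}$.

Suppose it had a minimizer with $xy>1$. There $\sigma>0$ and $\kappa-t=x/\ell+\ell y-2>0$. Hence
$$(\ell+1)\mu<\kappa,\qquad g>s^2\kappa.\tag{3.5}$$

If $q=2$, stationarity in $\mu$ reads $s^2(1+\ell^2)\mu=(\ell+1)g$. Then $(\ell+1)\mu>g/s^2>\kappa$, contradicting (3.5).

If $q=1$, write $B=B(x,1)$. Throughout the region,
$$A\Delta=(B-A)B^{-1}(B-A)+(y-1/x)Avv'A\succeq0.$$
So $\det\Delta\ge0$, and
$$\|\Delta\|_1^2=\|\Delta\|_2^2+2\det\Delta=(g+s^2\sigma)^2+c^2s^2(\ell-1)^2\mu^2.$$
Since $g+s^2\sigma>0$, stationarity in $\sigma$ forces $c^2=s^2=\frac12$. Stationarity in $\mu$ then gives $\mu=\kappa(\ell+1)/(\ell^2+1)$, again contradicting (3.5).

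The minimizers thus form a convex subset of the hyperbola $xy=1$, which must be a single point. This proves (3.4) and uniqueness. For all 19 losses, joint continuity follows from uniqueness, the bound $\eta_*\le\ell^2$, and the continuity of $F$ in $(\ell,\gamma,\eta)$. ∎

## 4 Optimality Among All Procedures

In this section $L$ is sum-decomposable, and $\Phi=\sum_{i=1}^rF_*(\ell_i)$. Note that $\Phi\le Cr$. The next lemma is deterministic, and $B$ need not commute with $S$.

**Lemma 5. Reduction to two-dimensional problems.** *Let $V,W$ be as in Lemma 2, and let $B$ be any positive definite matrix.*

*(i) $\operatorname{tr}\psi(B)\le C\,(r+L(\Sigma,B))$.*

*(ii) If $\operatorname{tr}W'\psi(B)W\le\delta r$, then $L(\Sigma,B)\ge\Phi-\omega(\delta)r$.*

*Proof.* (i) For $k=1,2$ and the Fréchet loss, use the triangle inequality. For the others, let $b_1\ge b_2\ge\cdots$ be the eigenvalues of $B$. The min-max principle gives $\nu_j\le b_j\le M\nu_j$, and $b_j\le\nu_{j-r}$ for $j>r$. Hence $\psi(b_j)\le C(1+\psi(\nu_j))$ for $j\le r$. Since $\psi$ decreases and then increases, $\psi(b_j)\le\psi(\nu_j)+\psi(\nu_{j-r})$ for $j>r$. Sum over $j$ and apply (3.1).

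(ii) We may assume $L(\Sigma,B)\le\Phi$, so that $\operatorname{tr}\psi(B)\le Cr$.

*Linear losses.* Let $B^a$ be a power that occurs in the pivot, and let $E=B^a-I$. For each $t>0$ there is $C_t$ with $|x^a-1|^q\le t+C_t\psi(x)$ for all $x>0$. Therefore
$$\sum_iw_i'|E|^qw_i\le\omega(\delta)r,\qquad\sum_iv_i'|E|^qv_i\le Cr.$$
For unit vectors, the Cauchy–Schwarz and Jensen inequalities give $|x'Ey|^q\le(x'|E|^qx\cdot y'|E|^qy)^{1/2}$. So
$$\sum_i\big(|v_i'Ew_i|^q+|w_i'Ew_i|^q\big)\le\omega(\delta)r.\tag{4.1}$$

Let $\Delta^{(i)}$ be the compression of the pivot to $\Pi_i$. The pinching inequality [4, Chapter IV] gives $L(\Sigma,B)\ge\sum_i\|\Delta^{(i)}\|_q^q$. Since $\Pi_i$ is invariant under $\Sigma$, the matrix $\Delta^{(i)}$ is given by the formula for the pivot, applied to $A(\ell_i)$ and the compressions of the powers $B^a$.

Replace each such compression by $B(v_i'B^av_i,1)$, and call the result $\tilde\Delta^{(i)}$. By (4.1),
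$$\sum_i\|\Delta^{(i)}-\tilde\Delta^{(i)}\|_q^q\le\omega(\delta)r.$$
If only one power occurs, then $\|\tilde\Delta^{(i)}\|_q^q=F(\ell_i,(v_i'B^av_i)^{1/a})\ge F_*(\ell_i)$. For $k=5$ the same lower bound follows from (3.4), because $(v_i'Bv_i)(v_i'B^{-1}v_i)\ge1$. Minkowski's inequality completes this case.

*Logarithmic losses.* We first show that clipping the eigenvalues of $B$ to $[\frac12,2M]$ does not increase the loss. Each of the five smooth functions $h$ satisfies
$$\alpha(1-2/y)\le h'(\log y)\le\alpha(2y-1),\qquad y>0,\tag{4.2}$$
with $\alpha=2,1,1,2,\frac14$ in the order listed in Section 3. The function $|t|$ is the limit of $\epsilon\log\cosh(t/\epsilon)$, which satisfies (4.2) with $\alpha=1$ for $\epsilon\le2$. So for this step we may assume (4.2).

Vary one eigenvalue $b$ of $B$, with unit eigenvector $x$, and put $Y=B^{1/2}\Sigma^{-1}B^{1/2}$. The derivative of $L=\operatorname{tr}h(\log Y)$ with respect to $\log b$ is $x'h'(\log Y)x$. We have $x'Y^{-1}x\le M/b$ and $x'Yx\le b$. By (4.2), the derivative is nonnegative for $b\ge2M$ and nonpositive for $b\le\frac12$. This proves the claim.

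Clipping also decreases $\psi(B)$, and $x+x^{-1}-2\le C\psi(x)$ on $[\frac12,2M]$. So we may assume that $B$ has its spectrum in this interval and that
$$\sum_iw_i'(B+B^{-1}-2I)w_i\le C\delta r.\tag{4.3}$$

Let $H_i$ be the reflection equal to $-I$ on $\Pi_i$ and to $I$ on $\Pi_i^\perp$. The $H_i$ commute with each other and with $\Sigma$. For $i=1,\dots,r$ in turn, replace $B$ by $B\#H_iBH_i$. By (3.3) the loss does not increase, and by monotonicity the spectral bounds persist. Since $H_iw_j=\pm w_j$, the arithmetic-geometric mean inequality shows that neither $w_j'Bw_j$ nor $w_j'B^{-1}w_j$ increases. So (4.3) persists too.

The final matrix $\tilde B$ commutes with every $H_i$, so each $\Pi_i$ is invariant under it. By (4.3), $\sum_i\|(\tilde B-I)w_i\|\le C\sqrt\delta\,r$. The block of $\tilde B$ on $\Pi_i$ is within $2\|(\tilde B-I)w_i\|$ of $B(v_i'\tilde Bv_i,1)$. Decomposability and (3.2) give $L(\Sigma,\tilde B)\ge\Phi-C\sqrt\delta\,r$. ∎

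Let $\hat\Sigma^*=\eta^*(S)$, where $\eta^*(\lambda)=\eta_*(\ell(\lambda))$ is computed with $\gamma_n$ in place of $\gamma$. This is the estimator of [11]. It uses neither $r$ nor $M$.

**Theorem 1. Optimality for sum-decomposable losses.** *Assume* [Asy($\gamma$)] *and* [Spike($M,r$)]*, and let $L$ be any of the 19 sum-decomposable losses. Uniformly over $\Sigma\in\mathcal S_n$,*
$$\mathbb E\,|L(\Sigma,\hat\Sigma^*)-\Phi|=o(r),\qquad\mathbb E\,|\mathrm{Or}_n(\Sigma)-\Phi|=o(r),\qquad R_n(\Sigma)=\Phi+o(r).$$
*Consequently $\mathcal M_n/r\to\max_{1\le\ell\le M}F_*(\ell)$, and $\hat\Sigma^*$ is asymptotically minimax among all estimators.*

*Proof.* *Lower bound.* Fix data in $\Omega_n$ and an $S$-symmetric $\pi$ with $\mathbb E_\pi L(\Sigma,B)\le\Phi$. Lemmas 5(i) and 3(ii) give $\mathbb E_\pi\operatorname{tr}W'\psi(B)W\le\epsilon_nr$, where $\epsilon_n\to0$. By Markov's inequality, Lemma 5(ii) applies with $\delta=\sqrt{\epsilon_n}$ outside a set of $\pi$-probability $\sqrt{\epsilon_n}$.

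Thus $\mathbb E_\pi L(\Sigma,B)\ge\Phi-o(r)$ for every $S$-symmetric $\pi$. Lemma 3(i) transfers this bound to $\mathrm{Or}_n$ and $R_n$.

*Upper bound.* Let $B^*=I+\sum_i(\eta_*(\ell_i)-1)v_iv_i'$, so that $L(\Sigma,B^*)=\Phi$. Lemmas 4 and 2(b) give $\hat\Sigma^*=B^*+o(1)$ on $\Omega_n$.

Let $N$ count the eigenvalues of $ZZ'$ above $(1+\sqrt{\gamma_n})^2$. By [15, Theorem 2(c)], $\mathbb EN$ converges to a finite constant; for $p>n$, exchange $p$ and $n$. The quadratic forms of $S$ and $ZZ'$ agree on the orthogonal complement of $U$, so at most $r+N$ eigenvalues of $S$ exceed $(1+\sqrt{\gamma_n})^2$. Hence $\Sigma$, $B^*$ and $\hat\Sigma^*$ all equal the identity off a common subspace of dimension at most $3r+N$. By (3.2), on $\Omega_n$,
$$|L(\Sigma,\hat\Sigma^*)-\Phi|\le(3r+N)\,o(1).$$

Off $\Omega_n$, the loss is at most $Cp(1+\lambda_1)^4$ by Lemma 4. Each moment of $\lambda_1$ is bounded, so by Cauchy–Schwarz this event contributes $o(1)$ to the expectation. This proves the first assertion.

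Finally, $\mathrm{Or}_n(\Sigma)\le L(\Sigma,\hat\Sigma^*)$, and $R_n(\Sigma)\le\mathbb EL(\Sigma,\hat\Sigma^*)$ by equivariance. For the lower bound on $\mathcal M_n$, take all spikes equal to a maximizer of $F_*$. ∎

For fixed $r$ the error terms are $o(1)$. So the conclusion of [11, Theorem 2] holds for all 19 losses.

## 5 Optimal Shrinkage for Operator Norm Losses

### 5.1 Optimal Shrinkers in Closed Form

The estimators depend on a tuning value $m\ge1$, which stands for the top spike. Define
$$\bar c^2=\begin{cases}\max\big(c^2(m),\tfrac12\big),&k=1,2,5,6,7,\\[2pt] \max\big(c^2(m),\tfrac m{m+1}\big),&k=3,4,\end{cases}$$
and
$$\bar s^2=1-\bar c^2,\qquad\tau=(m-1)\bar c\bar s,\qquad\mu_j=\bar c^2+m^j\bar s^2.$$
For $k=1,2,4,5,7$, take $\beta$ and $\eta_\beta$ from Table 1 and set
$$f_\beta(\lambda)=\begin{cases}\beta,&\lambda\le\lambda_+,\\ \max\{\beta,\eta_\beta(\ell(\lambda))\},&\lambda>\lambda_+.\end{cases}$$
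Let $\hat\Sigma_m=f_\beta(S)$ if $m\ge\ell_+$, and $\hat\Sigma_m=\beta I$ otherwise. For $k=3$, multiply the $k=4$ estimator by $\mu_1^2/\mu_2$. For $k=6$, multiply the $k=7$ estimator by $(\mu_1\mu_{-1})^{-1/2}$.

| Loss | Bulk level | $\eta_\beta(\ell)$ | Optimal loss $\rho_k(m)$ |
|---|---|---|---|
| $L^{O,1}$ | $\beta=\mu_1$ | $\ell+1-\beta$ | $\tau$ |
| $L^{O,2}$ | $\beta=1/\mu_{-1}$ | $(\ell^{-1}+1-\beta^{-1})^{-1}$ | $\tau/m$ |
| $L^{O,3}$ | $\mu_1$ | rescale $k=4$ | $\tau/\sqrt{\mu_2}$ |
| $L^{O,4}$ | $\beta=\mu_2/\mu_1$ | $\ell+1-\beta$ | $\tau/\sqrt{\mu_2}$ |
| $L^{O,5}$ | $\beta=\sqrt{\mu_1/\mu_{-1}}$ | $\ell/\beta$ | $2\sqrt{1+\tau^2/m}-2$ |
| $L^{O,6}$ | $1/\mu_{-1}$ | rescale $k=7$ | $\tau/\sqrt{m+\tau^2}$ |
| $L^{O,7}$ | $\beta=\sqrt{\mu_1/\mu_{-1}}$ | $\ell/\beta$ | $\operatorname{arsinh}(\tau/\sqrt m)$ |

*Table 1. Minimax shrinkers for the operator norm losses. The bulk level exceeds 1 whenever $m>1$.*

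For $k\ne2$ put $\ell^\dagger=\infty$. For $k=2$, let $\ell^\dagger-1$ be the unique positive root of
$$\theta^3-\gamma\theta^2-5\gamma\theta-\gamma(\gamma+2).\tag{5.1}$$
The cubic is negative at $\theta=\sqrt\gamma$, so $\ell^\dagger>\ell_+$. The data-driven estimator is
$$\hat\Sigma^\circ=\hat\Sigma_{\hat m},\qquad\hat m=\ell(\lambda_1)\wedge\ell^\dagger.$$
It uses neither $r$ nor $M$.

**Theorem 2. Optimality for operator norm losses.** *Assume* [Asy($\gamma$)] *and* [Spike($M,r$)]*. Let $L=L^{O,k}$ and $\rho=\rho_k$, for any $k\in\{1,\dots,7\}$. Uniformly over $\Sigma\in\mathcal S_n$:*

*(a) $R_n(\Sigma)\ge\rho(\ell_1)-o(1)$, and $\mathrm{Or}_n(\Sigma)\ge\rho(\ell_1)-o(1)$ on $\Omega_n$. Both are asymptotic equalities when $\ell_1\le\ell^\dagger$.*

*(b) The risk of $\hat\Sigma^\circ$, and its loss on $\Omega_n$, are at most $\rho\big((\ell_1\vee\ell_+)\wedge\ell^\dagger\big)+o(1)$. In particular, $\hat\Sigma^\circ$ matches the oracle when $\ell_+\le\ell_1\le\ell^\dagger$.*

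*(c) $\mathcal M_n\to\rho(M\wedge\ell^\dagger)$. The limit is attained by $\hat\Sigma^\circ$ if $M\ge\ell_+$, and by the constant matrix $\hat\Sigma_M$ otherwise.*

*(d) $\rho(\ell)<F_*(\ell)$ for every $\ell>1$.*

By (a) and (d), the conclusion of [11, Theorem 2] fails for each of the seven losses whenever $1<\ell_1\le\ell^\dagger$. By (b), the improvement requires no oracle once $\ell_1\ge\ell_+$.

### 5.2 Asymptotic Loss with an Inflated Bulk

The basic cases are $k=1,2,5$. Put $q=2$ for $k=1,2$ and $q=1$ for $k=5$. In terms of the scalar losses $a=L(\ell,\beta)$ and $b=L(1,\beta)$, define
$$D(\ell)=s^2(\ell)\,(a^q-b^q),\qquad G(\ell,\beta)=\big(b^q+D(\ell)_+\big)^{1/q}.$$
With $\theta=\ell-1$, $\phi=1-1/\ell$ and $t=1-1/\beta$, formula (1.1) gives the following values of $D$:
$$\begin{array}{c|cc}
k&\ell\le\ell_+&\ell\ge\ell_+\\\hline
1&\theta(\ell+1-2\beta)&\gamma\ell(\ell+1-2\beta)/(\theta+\gamma)\\
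2&\phi(\phi-2t)&\gamma\big((1-2t)\ell-1\big)/\big(\ell(\theta+\gamma)\big)\\
5&\phi(\ell-\beta^2)/\beta&\gamma(\ell-\beta^2)/\big(\beta(\theta+\gamma)\big)
\end{array}\tag{5.2}$$

**Lemma 6. A bound for the asymptotic loss.** *For $k=1,2,5$, on $\Omega_n$, and uniformly for $\beta$ in bounded subsets of $[1,\infty)$,*
$$L(\Sigma,f_\beta(S))\le\max_{1\le\ell\le\ell_1\vee\ell_+}G(\ell,\beta)+o(1).$$

*Proof.* Consider one block. If $\ell\le\ell_+$, then $s=1$, and $\beta I$ has loss $\max(a,b)=G(\ell,\beta)$.

Now let $\ell>\ell_+$. By (5.2), $\eta_\beta(\ell)\ge\beta$ exactly when $a\ge b$. If $a<b$, the block is $\beta I$, with loss $b=G(\ell,\beta)$. Otherwise the block is $B=B(\eta_\beta(\ell),\beta)$, and we distinguish two cases.

- For $k=1,2$, the pivot $\Delta$ is symmetric with trace zero. So $\|\Delta\|^2=\|\Delta w\|^2=s^2a^2+c^2b^2$.
- For $k=5$, we have $\det(A^{-1}B)=1$. By Cayley–Hamilton, $\Delta=(\operatorname{tr}A^{-1}B-2)I=(s^2a+c^2b)I$.

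In every case the block loss is $G(\ell,\beta)$.

It remains to handle a possible jump of $f_\beta$ at $\lambda_+$. Let $f^\epsilon$ be continuous, equal to $f_\beta$ off $I_\epsilon=(\lambda_+,\lambda_++\epsilon)$, and linear on $I_\epsilon$. Whenever $\eta_\beta(\ell)\ge\beta$, we have $L(1,\eta_\beta(\ell))=L(\ell,\beta)$. So every value $\eta$ taken on $I_\epsilon$ by $f_\beta$ or $f^\epsilon$ satisfies
$$L(1,\eta)\le G(\ell_+,\beta)+\omega(\epsilon).\tag{5.3}$$
A block with $\lambda(\ell_i)\in I_\epsilon$ has $c_i\le\omega(\epsilon)$, so it is nearly diagonal. By (5.3), its loss under $f^\epsilon$ is at most $G(\ell_+,\beta)+\omega(\epsilon)$. Off the planes $\Pi_i$ the loss is $b=G(1,\beta)$. Lemma 2(b) and (3.2) now give the desired bound for $f^\epsilon(S)$, up to $\omega(\epsilon)$.

Let $P$ be the spectral projection of $S$ for $I_\epsilon$. Lemma 2(a) with $\lambda=\lambda_+$ gives $\|PU\|\le\omega(\epsilon)+o(1)$. So $\Sigma^\epsilon=(I-P)\Sigma(I-P)+P$ is within $\omega(\epsilon)+o(1)$ of $\Sigma$. The matrices $\Sigma^\epsilon$, $f_\beta(S)$ and $f^\epsilon(S)$ commute with $P$, and the last two agree on the range of $I-P$. By max-decomposability and (5.3),
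$$L(\Sigma^\epsilon,f_\beta(S))\le\max\{L(\Sigma^\epsilon,f^\epsilon(S)),\,G(\ell_+,\beta)+\omega(\epsilon)\}.$$
Apply (3.2) and let $\epsilon\to0$. ∎

### 5.3 A Two-Point Lower Bound

**Lemma 7. Lower bound.** *For each $k$, on $\Omega_n$, every $S$-symmetric $\pi$ satisfies $\mathbb E_\pi L^{O,k}(\Sigma,B)\ge\rho_k(\ell_1)-o(1)$.*

*Proof.* Take $m=\ell_1$. We first find an orthogonal projection $P$, commuting with $S$, such that
$$U'Pu_1=\bar c^2e_1+o(1).\tag{5.4}$$

Let $\alpha=(\bar c^2-c_1^2)/s_1^2\in[0,1]$. Let $f$ equal $\alpha$ on $[0,\lambda_+]$, equal 1 beyond $\lambda_++\epsilon$, and be linear in between. By Lemma 2(b), $U'f(S)u_1$ is within $\omega(\epsilon)+o(1)$ of $(\alpha s_1^2+c_1^2)e_1=\bar c^2e_1$. Here we used that $c_1\le\omega(\epsilon)$ unless $f(\lambda(\ell_1))=1$.

Choose an orthonormal eigenbasis $y_j$ of $S$. When $\gamma>1$, choose it on the null space so that $\|U'y_j\|^2$ is constant there, and hence at most $r/(p-n)$. This is possible because every symmetric matrix is orthogonally similar to one with constant diagonal.

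Let $P=\sum\xi_jy_jy_j'$, with independent Bernoulli variables $\xi_j$ of mean $f(\lambda_j)$. By Lemma 2(a),
$$\mathbb E_\xi\|U'(P-f(S))u_1\|^2\le\sum_{\lambda_j\le\lambda_++\epsilon}(y_j'u_1)^2\|U'y_j\|^2\le\omega(\epsilon)+o(1).$$
Since $\epsilon$ is arbitrary, some $P$ satisfies (5.4).

Let $\bar v$ and $\bar w$ be the normalizations of $Pu_1$ and $(I-P)u_1$. Both $\bar c$ and $\bar s$ are bounded away from zero, so (5.4) gives $U'\bar v=\bar ce_1+o(1)$ and $U'\bar w=\bar se_1+o(1)$. For each fixed $j$, up to $o(1)$,
$$\bar v'\Sigma^j\bar v=m^j\bar c^2+\bar s^2,\qquad\bar w'\Sigma^j\bar w=\mu_j,\qquad\bar v'\Sigma^j\bar w=(m^j-1)\bar c\bar s.\tag{5.5}$$

The reflection $H=2P-I$ commutes with $S$. It therefore suffices to show that, for every $B$,
$$L(\Sigma,B)+L(\Sigma,HBH)\ge2\rho_k(m)-o(1).\tag{5.6}$$

For $k=1,2,3,4,6$, take respectively
$$(x,y)=(\bar v,\bar w),\quad(\bar v,\bar w),\quad(\Sigma\bar w,\bar v),\quad(\bar w,\Sigma^{-1}\bar v),\quad(\Sigma^{1/2}\bar v,\Sigma^{1/2}\bar w).$$
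Then $|x'\Delta_ky|=|\bar v'B^j\bar w-\bar v'\Sigma^j\bar w|$, with $j=-1$ for $k=2,4$ and $j=1$ otherwise. Replacing $B$ by $HBH$ reverses the sign of $\bar v'B^j\bar w$. So the left side of (5.6) is at least $2|\bar v'\Sigma^j\bar w|/(\|x\|\|y\|)$. By (5.5) and the identity $(m\bar c^2+\bar s^2)\mu_1=m+\tau^2$, this equals $2\rho_k(m)+o(1)$.

For $k=7$, let $x_\pm=\bar v/\sqrt{\bar v'\Sigma\bar v}\pm\bar w/\sqrt{\bar w'\Sigma\bar w}$. Then $Hx_-=x_+$ and $x_\pm'\Sigma x_\pm=2(1\pm\rho_6)+o(1)$. The left side of (5.6) is at least
$$\log\frac{x_+'\Sigma x_+}{x_+'Bx_+}+\log\frac{x_-'HBHx_-}{x_-'\Sigma x_-}=\log\frac{1+\rho_6}{1-\rho_6}+o(1)=2\rho_7+o(1).$$

Finally, the norm of $\Delta_5$ dominates its spectral radius, so
$$L^{O,5}\ge2\cosh L^{O,7}-2.\tag{5.7}$$
Since $\rho_5=2\cosh\rho_7-2$, the case $k=5$ follows by convexity. ∎

### 5.4 Proof of Theorem 2

*Step 1: the value at $m$.* Consider $k=1,2,4,5$, with $\beta$ from Table 1. For $k=4$, use the quantities $a,b,q,G$ of $k=1$.

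At $\ell=m>1$, the inequality $a\ge b$ is equivalent to $\bar c^2\ge\bar s^2$ for $k=1,2,5$, and to $\bar c^2\ge m\bar s^2$ for $k=4$. So it holds, with equality when $\bar c\ne c(m)$. Hence
$$G(m,\beta)^q=\bar s^2a^q+\bar c^2b^q.$$
For $k=1,2,4$, the pair $(a,b)$ is respectively
$$(m-1)(\bar c^2,\bar s^2),\qquad\frac{m-1}m(\bar c^2,\bar s^2),\qquad\frac{m-1}{\mu_1}(\bar c^2,m\bar s^2).$$
For $k=5$ we get $G=\mu_1/\beta+\beta\mu_{-1}-2$, and $\mu_1\mu_{-1}=1+\tau^2/m$. Thus $G(m,\beta)=\rho_k(m)$ for $k=1,2,5$, and $G(m,\beta)=\beta\rho_4(m)$ for $k=4$.

*Step 2: the other spikes.* Let $m\le\ell^\dagger$. We claim that $G(\ell,\beta)\le G(m,\beta)$ for $\ell\le m$, and for all $\ell$ if $m=\ell^\dagger$.

In rows 1 and 5 of (5.2), $D_+$ is nondecreasing, because $(\ell-x)/(\ell-1+\gamma)$ increases in $\ell$ for $x\ge1$. This settles $k=1,4,5$.

Let $k=2$. For $\ell\ge\ell_+$,
$$t^2+D(\ell)=(\phi cs)^2+(t-\phi s^2)^2,\qquad(\phi cs)^2=\frac{\gamma(\theta^2-\gamma)}{(\theta+1)(\theta+\gamma)^2}.\tag{5.8}$$
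The derivative of $(\phi cs)^2$ has the sign opposite to (5.1). It is positive wherever $0<c^2\le\frac12$, since $\phi$ and $c$ increase. Hence $c^2(\ell^\dagger)>\frac12$.

If $c^2(m)\le\frac12$, then $m<\ell^\dagger$ and $2t=\phi(m)$, so $D\le0$ on $[1,m]$.

Otherwise $t=\phi(m)s^2(m)$ and $D(m)>0$. By (5.8), $D'(m)\ge0$, with equality if $m=\ell^\dagger$. On $[\ell_+,\infty)$, the function $\ell(\theta+\gamma)(D(\ell)-D(m))$ is a concave quadratic. It vanishes at $m$, where its slope has the sign of $D'(m)$. So it is nonpositive to the left of $m$, and everywhere if $m=\ell^\dagger$. Since $D_+$ is nondecreasing on $[1,\ell_+]$, the claim follows.

*Step 3: the upper bound.* Let $m\le M\wedge\ell^\dagger$ or $m=\ell_+$, and suppose that $\ell_1\le m$ or $m=\ell^\dagger$. We show that, on $\Omega_n$,
$$L^{O,k}(\Sigma,\hat\Sigma_m)\le\rho_k(m)+o(1).\tag{5.9}$$

For $k=1,2,5$ and $m\ge\ell_+$, combine Lemma 6 with Steps 1 and 2. For $m<\ell_+$, the matrix $\beta I$ has loss at most $\max(a,b)=G(m,\beta)$. The other four cases reduce to these.

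- For $k=4$, use $\|B^{-1}\Sigma-I\|\le\|\Sigma-B\|/\beta$, which holds since $B\succeq\beta I$.
- For $k=7$, use (5.7).
- For $k=6$, division by $\cosh\rho_7=\sqrt{\mu_1\mu_{-1}}$ maps $[e^{-\rho_7},e^{\rho_7}]$ onto $[1-\rho_6,1+\rho_6]$.
- For $k=3$, note that $\|X-I\|\le\rho<1$ implies $\|(1-\rho^2)X^{-1}-I\|\le\rho$. To see this, apply the congruence by $\sqrt{1-\rho^2}\,X^{-1}$ to $X'X-X-X'+(1-\rho^2)I\preceq0$. Take $X=B^{-1}\Sigma$, and use (3.2) and $1-\rho_4^2=\mu_1^2/\mu_2$.

*Step 4: parts (a)–(c).* Each of our estimators has its spectrum in $[1,C(1+\lambda_1)]$. As in Theorem 1, the event $\Omega_n^c$ therefore contributes $o(1)$ to its risk.

Lemmas 7 and 3(i) give the lower bounds in (a). Inequality (5.9) with $m=\ell_1$ gives the matching upper bounds. Comparing the lower bound with (5.9) also shows that $\rho$ is nondecreasing on $[1,M\wedge\ell^\dagger]$.

By Lemma 2(b), $\hat m=m+o(1)$, where $m=(\ell_1\vee\ell_+)\wedge\ell^\dagger$. Lemma 6 is uniform in $\beta$, and $G$ and the entries of Table 1 are continuous. So (5.9) holds with $\hat\Sigma^\circ$ in place of $\hat\Sigma_m$, which proves (b).

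For (c), take $\ell_1=M\wedge\ell^\dagger$ in (a). The upper bound follows from (b) and monotonicity when $M\ge\ell_+$, and from (5.9) with $m=M$ otherwise.

*Step 5: part (d).* Let $A=A(\ell)$ and $B=B(\eta,1)$, so that $Bw=w$. Apply $\Delta_1,\Delta_2,\Delta_3',\Delta_4',\Delta_6$ to the vectors $w,w,Aw,w,A^{1/2}w$. For $k=1,2,3,4,6$, this shows that $F(\ell,\eta)$ is at least
$$\theta s,\qquad\frac{\theta s}\ell,\qquad\frac{\theta s}{\sqrt{c^2+\ell^2s^2}},\qquad\theta s,\qquad\frac{\theta s}{\sqrt{\ell(c^2+\ell s^2)}}.$$
Each bound increases with $s$. At $m=\ell$ we have $\bar s\le s$ and $0<\bar c<1$, and each bound evaluated at $\bar s$ strictly exceeds $\rho_k(\ell)$.

For $k=5,7$, put $Y=B^{1/2}A^{-1}B^{1/2}$. Then
$$2\cosh L^{O,7}(A,B)-2\ge w'(Y+Y^{-1}-2I)w=\frac{\theta^2s^2}\ell>\frac{\tau^2}\ell\ge\rho_5(\ell).$$
Together with (5.7), this completes the proof. ∎

## 6 Discussion

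*The range of ranks.* Theorem 1 fails if $r/p\to\alpha>0$. Take the loss $L^{F,1}$, and let every spike equal $1+\theta$. We have $\lambda_j\le(1+\theta)\lambda_j(ZZ')$, and the Marčenko–Pastur density vanishes like a square root at $\lambda_+$. So with probability tending to one, at most $C\theta^{3/2}p$ sample eigenvalues leave the bulk, and $\operatorname{tr}(\hat\Sigma^*-I)\le C\theta^{3/2}p$.

For small fixed $\theta$, it follows that $\operatorname{tr}(\Sigma-\hat\Sigma^*)\ge tp$, where $t=\alpha\theta/2$. Adding $tI$ to $\hat\Sigma^*$ then lowers the loss by at least $t^2p$, which is of order $r$.

*Earlier work.* The two-by-two problem, the list of losses and the shrinker $\eta^*$ come from [11]. The closest later result is that of Donoho and Ghorbani [12]. At fixed rank, they found the best equivariant estimator for the condition number $\kappa$ of $\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}$, and the idea of tuning a shrinker by the top eigenvalue is theirs. Optimizing $L^{O,6}$ and $L^{O,7}$ over the scale of $\hat\Sigma$ gives $(\kappa-1)/(\kappa+1)$ and $\frac12\log\kappa$. So the fixed-rank equivariant optimum for those two losses can be deduced from their work. For those two, Theorem 2 adds growing rank and arbitrary competitors.

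Donoho and Feldman [10] carried rank-aware scalar shrinkage to all aspect ratios, at fixed rank. Ledoit and Wolf [16] and Ding, Li and Yang [9] allow general population spectra, for losses whose oracle has an explicit formula. Cai, Ma and Wu [7] obtained minimax rates for spiked covariance matrices in operator norm. Theorem 2(c) supplies the exact constant in the dense, proportional case.

Yekutieli, Xiang, Wallin and Bogdan [20] study the Bayes rule behind $R_n$ for three losses, which in our notation are $L^{F,1}$, $L^{F,6}$ and Stein's, and compute it by sampling. Theorem 1 evaluates its risk asymptotically in the spiked model. In additive models, the persistence of fixed-rank formulas at sublinear rank has been studied for outliers, mutual information and squared error [13, 14, 18].

Band reductions of spiked Wishart matrices appear in Bloemendal and Virág [6], and limiting Jacobi operators are used for spike detection in [1]. Haar averaging and the two-point method are classical.

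*What remains open.* For the single loss $L^{O,2}$, when $\ell_1>\ell^\dagger$, we have not identified the pointwise limits of $\mathrm{Or}_n(\Sigma)$ and $R_n(\Sigma)$. Theorem 2 places them between $\rho_2(\ell_1)$ and $\rho_2(\ell^\dagger)$, and the minimax risk is unaffected. For operator norm losses with $\ell_1<\ell_+$, the estimator that attains the oracle loss uses knowledge of $\ell_1$. We have also assumed throughout that the data are Gaussian and the noise level is known.
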